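# Balanced embeddings of log Riemann surfaces: sharp asymptotics and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Sun and S. Sun showed that the $L^2$ embedding of a hyperbolic surface with cusps by $L^k$ has $\frac23$-center of mass of squared norm $O(k^{-3/2}(\log k)^{121})$. We find the first two terms of this quantity, and show that its exact order is $k^{-3/2}$. We then prove that the exactly balanced metrics converge to the hyperbolic metric, at the optimal rate $k^{-1}$. This extends Donaldson's theorem to curves with cusps. Finally, we show that the K-semistability conjecture motivating the work of Sun and Sun fails in every dimension $n\ge2$.

## 1. Introduction

Let $(X,L)$ be a polarized manifold with discrete automorphism group. Donaldson [D1] proved that a constant scalar curvature Kähler (cscK) metric in $2\pi c_1(L)$ is a limit of balanced metrics. His proof has two parts: the $L^2$ embedding is almost balanced, and it can be corrected to a balanced embedding. For metrics singular along a divisor both parts are difficult; see [SS2]. J. Sun and S. Sun [SS1] carried out the first part for curves with cusps, with the following conjecture in view.

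**Conjecture 1.1** ([SS1]). *Let $\dim X=n$, and let $D\in|L|$ be smooth, with a cscK metric in $2\pi c_1(L|_D)$. If $\sigma=-(K_X+L)\cdot L^{n-1}/L^n\le0$, then $(X,D,L,0)$ is logarithmic K-semistable.*

The conjecture is known when $\sigma=0$ [S] and when $K_X$ is proportional to $L$ [OS]. Further cases, involving cscK metrics of Poincaré type, are treated in [JS, Ao].

Until Section 5, $X$ is a compact Riemann surface, $L$ has degree $l>0$, and $D=P_1+\dots+P_d$ consists of $d\ge1$ distinct points with $\chi_0:=d-\chi(X)>0$. Let $\omega_0$ be the complete metric on $X\setminus D$ with $\operatorname{Ric}\omega_0=-2\omega_0$. Its area is $\pi\chi_0$, so $\omega=(2l/\chi_0)\omega_0$ is the curvature of a singular metric on $L$. The $L^2$ holomorphic sections of $L^k$ form the space $H^0(X,L^k(-D))$, and an orthonormal basis gives an embedding $\Phi_k$.

For the embedding given by a basis $Z$ of a linear system, put

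$$\omega_Z=\frac{i}{2\pi}\partial\bar\partial\log|Z|^2,\qquad \mathsf M(Z)=\int_X\frac{ZZ^*}{|Z|^2}\,\omega_Z+\frac12\sum_i\frac{ZZ^*}{|Z|^2}(P_i).$$

The *$\frac23$-center of mass* $\mu$ is $\frac23$ times the trace-free part of $\mathsf M$. The basis is *$\frac23$-balanced* if $\mu=0$. The main theorem of [SS1] bounds the Hilbert–Schmidt norm for $\Phi_k$ by $\|\mu\|_2^2=O(k^{-3/2}(\log k)^{121})$. To state the sharp result, define

$$K(x)=\frac{d^2}{dx^2}\frac{x}{e^x-1},\qquad G(b)=\sum_{n\ge1}K(nb),\qquad F(x)=\frac{d^2}{dx^2}G(x^{-2})-1.$$

We will see that $F$ is an even Schwartz function with $F(0)=-1$. Thus $\Lambda=\int_0^\infty F^2dx$ is a positive universal constant (numerically, about $0.74$).

**Theorem 1.2.** *Let $p=2kl/\chi_0$. For every $\eta>0$,*

$$\big\|\mu(\Phi_k(X),\Phi_k(D),\tfrac23)\big\|_2^2=\frac{4d\Lambda}{9}\,p^{-3/2}-\frac{2d}{9}\,p^{-2}+O(p^{-5/2+\eta}).$$

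So any further improvement requires changing the embedding. Our second result removes the error altogether while keeping control of the metric.

**Theorem 1.3.** *For large $k$, each of $H^0(X,L^k(-D))$ and $H^0(X,L^k)$ has a $\frac23$-balanced basis $Z_k$, unique up to unitary transformations and scaling. On compact subsets of $X\setminus D$, in every $C^r$ norm,*

$$\frac{2\pi}{k}\,\omega_{Z_k}=\omega+O(k^{-1}).$$

*In $C^2$ the error has order exactly $k^{-1}$.*

Existence also follows from the Chow stability of weighted pointed curves, proved by Li and Wang [LW]. The new assertion is the convergence. We do not treat cone singularities, or analogues of these two theorems in higher dimension. There we prove the following.

**Theorem 1.4.** *Conjecture 1.1 is false in every dimension $n\ge2$.*

We now explain the method. For a rotationally symmetric embedding, the center of mass is exactly a second difference $1+\Delta G_a$, where $G_a$ depends almost locally on the weights of the monomials. This is a discrete version of Abreu's formula [Ab], and we study it in Section 2. Freezing the coefficients in it produces the function $G$. Section 3 transfers the calculation to $X$ and proves Theorem 1.2.

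In Section 4 we solve the discrete equation. Its solution does not match a cusp. It matches a hyperbolic collar around a geodesic of length about $4\pi/\sqrt{6p}$, in curvature $-1$. Gluing the two gives an embedding balanced to all orders, which we then perturb to a balanced one. Section 5 is independent of the others and proves Theorem 1.4.

The model with constant coefficients is a theta function, whose role in the neck region was found in [SS1]; see also [WZ]. Localization of the Bergman kernel at a cusp is due to [SS1] and to Auvray, Ma and Marinescu [AMM1, AMM2], and the Fubini–Study forms are estimated in [AMW]. We prove the version we need, since it must allow large changes of the inner product. We know of no earlier improvement of the center of mass bound in [SS1].

## 2. The model calculation

Let $I=[a_-,a_+]\cap\mathbb Z$ and $U:I\to\mathbb R$. Consider the rational normal curve $Z^U=(e^{-U_a/2}z^a)_{a\in I}$, and write $z=e^{-t/2+i\vartheta}$. The numbers

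$$\pi_a(t)=e^{-U_a-at}\Big/\sum_je^{-U_j-jt}$$

form a probability distribution on $I$. We denote expectation by $\mathbb E$, the mean by $m(t)$, and the variance by $v(t)=-m'(t)$. The Fubini–Study form is $v\,dt\,d\vartheta/2\pi$. The integral of $ZZ^*/|Z|^2$ is diagonal, with entries $\mu_a=\int_{\mathbb R}\pi_av\,dt$. These depend only on

$$b_a=\Delta U_a:=U_{a+1}-2U_a+U_{a-1}\qquad(a_-<a<a_+).$$

We set $b_a=+\infty$ for all other integers $a$. For $a\in I$ define

$$G_a=\int_{\mathbb R}\big(\mathbb E(a-j)_+-(a-m)_+\big)v\,dt=\sum_j(a-j)_+\mu_j-\tfrac12(a-a_-)^2,\tag{2.1}$$

and put $G_{a_--1}=0$. The integrand is unchanged if $(a-\cdot)_+$ is replaced by $(\cdot-a)_+$, so $G_a$ is invariant under reflection about $a$. Taking second differences gives

$$\mu_a+\tfrac12\delta_{a,a_-}=1+\Delta G_a\qquad(a_-\le a<a_+).\tag{2.2}$$

**Lemma 2.1.** *Suppose all $b_c\ge\beta$, where $0<\beta\le1$. The matrix $J_{ac}=-\partial G_a/\partial b_c$, $a_-<a,c<a_+$, is symmetric. For an absolute constant $C$:*

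1. *$J\ge C^{-1}\beta^3\operatorname{diag}(e^{-b_a})$ as quadratic forms;*
2. *$J_{aa}\le C(\beta^{-6}+b_a)e^{-b_a}$;*
3. *$0\le J_{ac}\le C\beta^{-6}e^{-b_a-b_c}e^{-\beta|a-c|/2}$ for $a\ne c$.*

*Proof.* Vary $U$ in a direction $u$. The derivative of $\mathbb Ef$ is $-\operatorname{Cov}(f,u)$, and that of $v$ is $-(\mathbb Eu)''$. Also $(\mathbb Ef)'=-\operatorname{Cov}(f,j)$. Integrating by parts, the derivative of $\sum f_j\mu_j$ is

$$-\int\big(v\operatorname{Cov}(f,u)-\operatorname{Cov}(f,j)\operatorname{Cov}(u,j)\big)dt.$$

The integrand is the determinant of $\mathbb E[(1,j,f)^T(1,j,u)]$. Take $f=(a-j)_+$ and $u=(c-j)_+$. The Cauchy–Binet formula gives

$$J_{ac}=\sum_{j_1<j_2<j_3}D_aD_c\int\pi_{j_1}\pi_{j_2}\pi_{j_3}\,dt,\tag{2.3}$$

where $D_a$ is the determinant with rows $(1,j_s,(a-j_s)_+)$. Put $r=j_3-j_1$. Then $0\le D_a\le r^2$, and $D_a=0$ unless $j_1<a<j_3$. Moreover

$$\pi_{j_1}\pi_{j_3}=\exp\Big(-\sum_{j_1<j<j_3}b_j\Big)\pi_{j_1+1}\pi_{j_3-1}.\tag{2.4}$$

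Each triple contributes a positive semidefinite matrix to (2.3). The triples with $r=2$ together contribute $\operatorname{diag}(e^{-b_a}\int\pi_a^3dt)$. On an interval of length $b_a$, the probability $\pi_a$ is the largest one. There $\pi_{a\pm j}\le e^{-\beta j(j-1)/2}\pi_a$, so $\pi_a\ge C^{-1}\beta^{1/2}$. This proves (1). At distance $s$ from that interval $\pi_a\le e^{-s}$, so $\int\pi_a^3\le b_a+2$.

For $j\ne j'$ we have $\int\pi_j\pi_{j'}\le\int\pi_j\pi_{j'}/(\pi_j+\pi_{j'})^2\le1$. By (2.4), the triples with a given $r\ge3$ contribute at most $r^5e^{-b_a-\beta(r-2)}$ to $J_{aa}$. For $a\neq c$ they contribute at most $r^5e^{-b_a-b_c-\beta(r-3)}$ to $J_{ac}$, and only when $r\ge|a-c|+2$. Summing over $r$ proves (2) and (3). ∎

**Lemma 2.2.** *Let $b,b'\ge\beta$ come from possibly different intervals, with $b_a=b_a'<\infty$. Then*

$$|G_a(b)-G_a(b')|\le C\beta^{-6}e^{-b_a}\sum_{c\in\mathbb Z}e^{-\beta|c-a|/2}\,|e^{-b_c}-e^{-b'_c}|.$$

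*The same holds when $b'$ is constant on all of $\mathbb Z$, with $G_a(b')$ interpreted as $G(b_a)$.*

*Proof.* For equal intervals, integrate Lemma 2.1(3) in one variable at a time. Sending $b_c$ to infinity, for $c\ne a$, cuts off the indices beyond $c$. The number $G_a$ passes to this limit, by dominated convergence in (2.1) and reflection. This handles different intervals.

Now take $U_j=bj^2/2$ on $[-R,R]$ and let $R\to\infty$. The variance is uniformly bounded. For $a=0$, the bracket in (2.1) is at most $\min(\mathbb Ej_+,\mathbb E(-j)_+)\le C_be^{-|t|}$. So $G_0$ tends to the same integral with $I=\mathbb Z$.

For $I=\mathbb Z$, translating $t$ by $b$ shifts the index by one. The sum of the brackets over all $a$ is $\frac12v-\frac12\{m\}(1-\{m\})$, where $\{m\}$ is the fractional part. Hence the limit equals

$$\frac12\int_0^b\big(v-\{m\}(1-\{m\})\big)v\,dt=\frac12\int_0^bv^2dt-\frac1{12}.$$

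Jacobi's triple product gives $v(t)=\sum_{n\in\mathbb Z}\varphi(t-(n+\frac12)b)$, where $\varphi(t)=e^t/(1+e^t)^2$. Differentiating the identity

$$\int_{\mathbb R}\frac{e^t\,dt}{(1+e^t)(1+e^{t+x})}=\frac{x}{e^x-1}$$

twice shows that $\varphi*\varphi=K$. Since $K(0)=1/6$, the limit is $\frac12\sum_{n\in\mathbb Z}K(nb)-\frac1{12}=G(b)$. ∎

The formula $K=\varphi*\varphi$ shows that $K>0>K'$ on $(0,\infty)$ and that $\widehat K(\xi)=(\pi\xi/\sinh\pi\xi)^2$. By Poisson summation,

$$G(b)=\frac1{2b}-\frac1{12}+\frac1b\sum_{n\ge1}\Big(\frac{2\pi^2n/b}{\sinh(2\pi^2n/b)}\Big)^2.\tag{2.5}$$

As $b\to\infty$ we have $G\sim-G'\sim be^{-b}$, and all derivatives decay exponentially. The stated properties of $F$ follow. Also, $G$ is a decreasing bijection of $(0,\infty)$, with

$$C^{-1}\le e^bG(b)\le C(b+b^{-1}),\qquad -G'/G\ge C^{-1}.\tag{2.6}$$

**Conventions.** From now on $\delta>0$ is small and fixed, $p$ is large, and $q=p-1$. Let $M$ be the multiple of $256$ nearest to $p^{1/2+\delta}$, and set

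$$\tau=p/M,\qquad\beta=p^{-3\delta},\qquad R=\lceil p^{4\delta}\rceil.$$

We write $\varepsilon$ for any quantity that is $O(p^{-N})$ for every $N$, uniformly in all indices. We write $A\lesssim B$ if $A\le O(p^{C\delta})B$ with $C$ absolute, and $A\asymp B$ if $A/B$ lies between positive constants.

**Proposition 2.3.** *Let $I=[1,M]$ and $U_a=-q\log a+\mathrm{const}+\varepsilon$. For $1\le a\le M/4$,*

$$\big|\Delta G_a-q^{-1}-q^{-1}F(a/\sqrt q)\big|\lesssim p^{-2}.$$

*Proof.* Put $H(x)=G(x^{-2})$, so that $H''=1+F$. We have $b_a=-q\log(1-a^{-2})+\varepsilon\ge\beta$. For $a\le3p^{1/2-\delta}$, Lemma 2.2 gives $G_a=\varepsilon$, and also $H''(a/\sqrt q)=\varepsilon$. So we may assume $a\ge2p^{1/2-\delta}$.

Let $\Gamma$ denote $G_0$ for the interval $[-R,R]$, as a function of $(b_c)_{|c|<R}$. Taking $U_j=\sum_cb_c(c-j)_+$, a $b$-derivative of $\pi_j$ of order $r$ is bounded by $C_rR^r\pi_j$. Since

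$$\mu_j=\sum_{j_1<j_2}(j_2-j_1)^2\int\pi_j\pi_{j_1}\pi_{j_2}\,dt,\qquad\sum_j\mu_j=2R,$$

the derivatives of $\Gamma$ of order $r$ are $O(R^{r+2})$. For $p^{-\delta}\le x\le p^\delta$ and $|s|\le q^{-1/2}$, define

$$B_c(x,s)=-s^{-2}\log\big(1-s^2(x+cs)^{-2}\big),\qquad\Psi(x,s)=\Gamma\big((B_c(x,s))_c\big).$$

These functions are smooth across $s=0$, and their derivatives of order at most four are $\lesssim1$. Since $B_c(x,-s)=B_{-c}(x,s)$, the function $\Psi$ is even in $s$. Therefore

$$|\partial_x^2(\Psi(x,s)-\Psi(x,0))|\lesssim s^2.$$

Take $s=q^{-1/2}$. Lemma 2.2 gives $G_a=\Psi(as,s)+\varepsilon$ and $\Psi(x,0)=H(x)+\varepsilon$. Taking second differences in $a$, we obtain $|\Delta G_a-s^2H''(as)|\lesssim s^4$. ∎

## 3. The general case

We treat cusps and thin collars together. Mondello [M] proved that attaching half-infinite flat cylinders to hyperbolic surfaces with geodesic boundary of prescribed lengths gives a homeomorphism onto the Teichmüller space of punctured surfaces. Apply this with all lengths equal to $4\pi\kappa$, in curvature $-1$.

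We obtain a conformal $C^{1,1}$ metric $\omega_\kappa$ on $X\setminus D$. It satisfies $\operatorname{Ric}\omega_\kappa=-2\omega_\kappa$ on a compact subsurface $\Sigma_\kappa$ of area $\pi\chi_0$, and is flat outside. For small $\kappa$, the collar lemma gives disjoint coordinate discs $\{t>7\}$ about the $P_i$, where $t=-\log|z|^2$, on which

$$\omega_\kappa=\frac{dt\,d\vartheta}{w(t)^2},\qquad w(t)=\kappa^{-1}\sin\big(\min(\kappa t,\pi/2)\big).$$

For $\kappa=0$ the same holds with $w=t$ and $\Sigma_0=X\setminus D$. We denote the coordinates in that case by $z_0,t_0$. Let $B_i$ be the disc $\{t>8\}$ at $P_i$, and let $X_A$ be the complement of the $d$ discs $\{t>A\}$.

**Lemma 3.1.** *There is a constant $t_1$ such that $|z_0/z|\asymp|dz_0/dz|\asymp1$ on $\{t>t_1\}$, uniformly for small $\kappa$. On $\Sigma_\kappa$ we have $\omega_0\le\omega_\kappa\le C\omega_0$. On compact subsets of $X\setminus D$, we have $\omega_\kappa=\omega_0+O(\kappa^2)$ in every $C^r$.*

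*Proof.* Continuing $\sin(\kappa t)/\kappa$ to $t=\pi/\kappa$ extends $\omega_\kappa|_{\Sigma_\kappa}$ to the complete hyperbolic metric of a subdomain of $X\setminus D$. The Schwarz lemma gives $\omega_0\le\omega_\kappa$ on $\Sigma_\kappa$. It also gives $\omega_0\le(t-7)^{-2}dt\,d\vartheta$ on the discs. Hence

$$\int_{\Sigma_\kappa}(\omega_\kappa-\omega_0)=\int_{X\setminus\Sigma_\kappa}\omega_0=O(\kappa).\tag{3.1}$$

For a large fixed $t_1$, the circles of constant $t>t_1-1$ are short for $\omega_0$, so they lie in the cusp chart. Thus $z_0=f(z)$ there, with $f$ bounded and univalent and $f(0)=0$. By Koebe's distortion theorem, $|f/z|\asymp|f'|\asymp|f'(0)|\le C$ on $\{t>t_1\}$. By (3.1), the $\omega_0$-area of this disc is bounded below, so $|f'(0)|$ is bounded below too.

The function $u=\log(\omega_\kappa/\omega_0)\ge0$ satisfies $i\partial\bar\partial u=2(e^u-1)\omega_0\ge2u\omega_0$ on $\Sigma_\kappa$. Extend $t_0^2$ smoothly from the cusps and add a large constant, to obtain $W\geq1$ with $i\partial\bar\partial W\le2W\omega_0$. On $\partial\Sigma_\kappa$ we have $u\le C$ and $W\asymp\kappa^{-2}$. The maximum principle gives $u\le C\kappa^2W$. Interior elliptic estimates complete the proof. ∎

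Let $E$ be a line bundle of large degree. We consider two cases:

- the *cusp case*, $\theta=0$ and $\kappa=0$;
- the *collar case*, $\theta=\frac12$ and $0<\kappa\le p^{-1/2}$.

In both, $p=2(\deg E-\theta d)/\chi_0$. All estimates will be uniform in $E$ and $\kappa$.

Give $E$ a singular metric $h$ with curvature $p\,1_{\Sigma_\kappa}\omega_\kappa+2\pi\theta[D]$. On each coordinate disc there is a holomorphic frame $e_i$ with $|e_i|_h^2=e^{\theta t}w^p$. The holomorphic sections that are $L^2$ for $h$ and $\omega_\kappa$ therefore form $V=H^0(X,E(-D))$. By Riemann–Roch, every basis $Z$ of $V$ satisfies

$$\operatorname{tr}\Big(\mathsf M(Z)-\frac pq\operatorname{Id}\Big)=\frac{(1-2\theta)d}{2q}.\tag{3.2}$$

The curvature of $E\otimes K_X^{-1}$ on $X\setminus D$ is $(p-2)1_{\Sigma_\kappa}\omega_\kappa$. So Hörmander's estimate [De] solves $\bar\partial u=f$ with $\|u\|^2\le\|f\|^2/(p-2)$ whenever $f$ is compactly supported in $\Sigma_\kappa$.

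For real $a\ge1$ put

$$N_a=2\pi\int_8^\infty e^{-(a-\theta)t}w^{p-2}dt,\qquad U^0_a=\log N_a,\qquad b^0_a=\Delta U_a^0.$$

Let $\nu_a$ be the probability measure proportional to this integrand. Its mean is $-dU^0/da$ and its variance is $d^2U^0/da^2$. It moves stochastically to the left as $a$ increases.

**Lemma 3.2.** *Uniformly for $a\asymp M$,*

$$U^0_a-U^0_{a+1}=(1+o(1))\frac pa,\qquad\frac1{b_a^0}=\frac{a^2}p+p\kappa^2+O(p^{-1/2+\delta}),$$

*and $\nu_a\{|at/p-1|>1/8\}=\varepsilon$. Moreover $b_a^0\ge2\beta$ for $1<a<M$, and $C^p/N_M=\varepsilon$ for any fixed $C$.*

*Proof.* The exponent $f=(p-2)\log w-(a-\theta)t$ is concave. Substitute $t=\tau s$. Since $\kappa\tau\to0$, the function $f/p$ differs from $\log s-(a/M)s$ by a constant and an error tending to zero in $C^\infty_{\rm loc}$. So Laplace's method applies uniformly. The maximum is at $t_a=(1+o(1))p/a$, and the variance is $(1+O(p^{-1}))/|f''(t_a)|$, where

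$$|f''(t_a)|=\frac{(a-\theta)^2}{p-2}+(p-2)\kappa^2.$$

This proves the assertions for $a\asymp M$.

For all $a\le M$ we have $t_a\ge\tau/2$, so $|f''|\le Cp^{2\delta}$ on $[t_a,\infty)$. The density of $\nu_a$ is therefore at most $Cp^\delta$, and its variance is at least $C^{-1}p^{-2\delta}$. Finally, integrating over $[\tau,2\tau]$ gives $N_M\ge e^{-2p}(\tau/2)^{p-2}$. ∎

The next lemma is a standard application of peak sections; compare [T, Liu].

**Lemma 3.3.** *For fixed $A$, the Bergman function of $V$ on $X_{A\tau}$ is $\rho=q/2\pi+\varepsilon$, with all derivatives.*

*Proof.* By Lemma 3.1, each point is the center of an embedded disc $|\zeta|<r\asymp\tau^{-1}$ on which $\omega_\kappa=(1-|\zeta|^2)^{-2}i\,d\zeta\wedge d\bar\zeta$. On this disc $E$ has a frame of squared length $(1-|\zeta|^2)^p$. Since $pr^2\asymp p^{2\delta}$, the frame has squared $L^2$ norm $2\pi/q+\varepsilon$, of which only $\varepsilon$ comes from $|\zeta|>r/2$.

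The mean value inequality gives $\rho\le q/2\pi+\varepsilon$. Cutting off the frame and applying Hörmander's estimate gives the reverse inequality. By Cauchy's estimates, each derivative of $\rho$ is bounded by a power of $p$. Interpolation then gives the assertion for derivatives. ∎

For $1\le a\le M$, cut off $z^ae_i$ in $7<t<8$ and apply Hörmander's estimate. This gives sections $S_{i,a}\in V$ with

$$S_{i,a}=1_{B_i}z^ae_i+T_{i,a},\qquad\|T_{i,a}\|\le C^p.\tag{3.3}$$

Consider the map $V\to\mathbb C^{dM}$ that records the Taylor coefficients of orders $1\le j\le M$ at each $P_i$, multiplied by $\sqrt{N_j}$. It sends the almost orthonormal sections $S_{i,a}/\sqrt{N_a}$ to the standard basis, up to $\varepsilon$. So it has a right inverse of norm at most $2$. Correcting by this inverse, we may assume in (3.3) that $T_{i,a}$ vanishes to order greater than $M$ at every point of $D$.

Let $s_\gamma$ be an orthonormal basis of $H^0(X,E(-(M+1)D))$. The basis $Z^0=(S_{i,a}/\sqrt{N_a},s_\gamma)$ of $V$ then has Gram matrix $\operatorname{Id}+\varepsilon$.

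**Proposition 3.4.** *Let $\alpha\in\{1/16,1/256\}$. Let $U$ be strictly convex on $[1,M]$, with $U_a=U^0_a$ for $a\ge\alpha M$, and put $Z=(e^{-U_a/2}S_{i,a},s_\gamma)$. Up to $\varepsilon$, the matrix $\mathsf M(Z)$ is diagonal, with entries*

- *$1+\Delta G_a(U)$ at $(i,a)$ for $a\le M/4$;*
- *$p/q$ at $(i,a)$ for $a\ge4\alpha M$, and at every $\gamma$.*

*Both descriptions hold where the ranges overlap. Moreover, with $v$ the variance for $U$,*

$$|Z|_h^2=q/2\pi+\varepsilon,\quad2\pi\omega_Z=p\,\omega_\kappa+\varepsilon\quad\text{on }X_{\tau/(2\alpha)},\text{ with all derivatives},\tag{3.4}$$

$$2\pi\omega_Z=(v+\varepsilon e^{-t})\,dt\,d\vartheta\quad\text{on }\{t\ge2\tau\}.\tag{3.5}$$

*Proof.* **Step 1: away from $D$.** Let $a'\in\{\alpha M,M/4\}$ and $a\le a'$. By convexity $U$ is decreasing, so $e^{-U_a}\le1/N_M$ and $\|e^{-U_a/2}T_{i,a}\|=\varepsilon$. For $t\le3p/(4a')$, convexity and Lemma 3.2 give $e^{-U_a-at}\le e^{-U_{a'}-a't}$. This region has $\nu_{a'}$-measure $\varepsilon$. So $Z_{i,a}$ has $L^2$ norm $\varepsilon$ on $X_{3p/(4a')}$. Cauchy's estimates on balls of radius $p^{-1/2}$ give

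$$Z_{i,a}=\varepsilon\quad\text{on }X_{p/(2a')},\text{ with all derivatives}.\tag{3.6}$$

Apply this with $a'=\alpha M$ to both $U$ and $U^0$. It gives $Z=Z^0+\varepsilon$ on $X_{\tau/(2\alpha)}$, so (3.4) follows from Lemma 3.3.

**Step 2: near $D$.** In the frame $e_i$ write $Z=Z^U+Y$, where $Z^U$ occupies the coordinates $(i,a)$. Each of the $O(p)$ components of $Y$ has the form $\sum_{j>M}c_jz^j$ with $|c_j|^2N_j\le1$.

For $t\ge2\tau$ and $j\ge3M/4$ we have $U^0_j-U^0_{j+1}\le3\tau/2\le3t/4$. Comparing with the term of index $3M/4$, we get

$$|z|^{2j}/N_j\le e^{-jt/16}|Z^U|^2\qquad(j>M).$$

Therefore $|Y|+|z\partial_zY|\le\varepsilon e^{-t}|Z^U|$. Since $|z\partial_zZ^U|\le M|Z^U|$, this proves (3.5). It also shows that $P_i$ maps exactly to the coordinate point $(i,1)$.

**Step 3: the rows $(i,a)$ with $a\le M/4$.** By (3.6) and Step 2, $|Z_{i,a}|/|Z|=\varepsilon$ outside the disc $\{t\ge2\tau\}$ at $P_i$. The total volume is $O(p)$, so we may integrate over this disc alone. There we may replace $Z$ by $Z^U$.

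In the model, $\pi_a\le\pi_a/\pi_{a+1}\le e^{-\tau}$ for $t\le2\tau$. So the model integral may be extended to all $t$. Now (2.2) gives the stated row.

**Step 4: the rows $\gamma$, and $(i,a)$ with $a\ge4\alpha M$.** Let $s$ be the corresponding section; it belongs to both $Z$ and $Z^0$. On $\{t>\tau/(2\alpha)\}$ we have $|s|/|Z|=\varepsilon$, by Step 2 and because $\pi_a/\pi_{a-1}=\varepsilon$ there.

The $L^2$ norm of $s$ on these discs is also $\varepsilon$. Indeed, its Taylor series contain only powers $j\ge4\alpha M$, and $\nu_j\{t>\tau/(2\alpha)\}=\varepsilon$ for all such $j$. By Step 1, the row is therefore $p/q$ times the corresponding row of the Gram matrix of $Z^0$, up to $\varepsilon$. ∎

*Proof of Theorem 1.2.* Take the cusp case, with $E=L^k$ and $U=U^0$. An orthonormal basis differs from $Z^0$ by a matrix $\operatorname{Id}+\varepsilon$, which changes $\mathsf M$ by $\varepsilon$.

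For $a\le M$ we have $N_a=2\pi\Gamma(q)a^{-q}(1+\varepsilon)$, since the omitted integral over $[0,8]$ is at most $C^p$. By Propositions 2.3 and 3.4, the matrix $\mathsf M-(p/q)\operatorname{Id}$ has the diagonal entries

$$q^{-1}F(a/\sqrt q)+O(p^{-2+C\delta}),\qquad1\le a\le M/4,$$

each occurring $d$ times. All its other entries are $\varepsilon$. Poisson summation gives $\sum_{a\ge1}F(a/\sqrt q)^2=\Lambda\sqrt q-\frac12+\varepsilon$. Hence

$$\Big\|\mathsf M-\frac pq\operatorname{Id}\Big\|_2^2=d\Lambda q^{-3/2}-\frac d2q^{-2}+O(p^{-5/2+C\delta}).$$

By (3.2), passing to the trace-free part changes this by $O(p^{-3})$. Multiply by $4/9$ and take $\delta$ small. ∎

## 4. From almost balanced to balanced

We now work in the collar case. By (3.2), a basis is balanced exactly when $\mathsf M=(1+1/q)\operatorname{Id}$. Since $G_0=G_1=0$, formula (2.2) shows that the equation to solve is

$$G_a=G_a^*:=\frac{a(a-1)}{2q}.$$

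We first choose the size of the collar.

**Lemma 4.1.** *There is $\kappa$ with $|p\kappa^2-1/6|\lesssim p^{-1/2}$ such that $G_a(U^0)=G_a^*+\varepsilon$ for $M/64\le a\le M/4+1$.*

*Proof.* Put $g_a=G_a(U^0)-G^*_a$. Apply Proposition 3.4 with $\alpha=1/256$ and take the trace. For $M/64\le a\le M/4$, (3.2) gives

$$g_{a+1}-g_a=\sum_{j=1}^a\Delta g_j=\varepsilon.$$

So it suffices to arrange $g_{M/64}=0$. At $a=M/64$, Lemmas 2.2 and 3.2 give $|G_a(U^0)-G(b^0_a)|\lesssim p^{-1/2}$. By (2.5),

$$g_{M/64}=\frac{p\kappa^2}2-\frac1{12}+O(p^{-1/2+C\delta}).$$

The left side is continuous in $\kappa$. Apply the intermediate value theorem on $1/12\le p\kappa^2\le1$. ∎

Fix this $\kappa$.

**Proposition 4.2.** *If $\delta$ is small enough, there is $U$ on $[1,M]$ with $0<\Delta U_a\le3\log p$, with $U_a=U_a^0$ for $a\ge M/16$, and with $G_a(U)=G^*_a+\varepsilon$ for $a\le M/4+1$.*

*Proof.* **An approximate solution.** Define $b_a^*$ by $G(b_a^*)=G_a^*$ for $2\le a<M$. Let $\hat b_a=b_a^*$ for $a\le M/64$, and $\hat b_a=b_a^0$ for $M/64<a<M$. By (2.5), Lemma 3.2 and the choice of $\kappa$, we have $|b_a^*-b_a^0|\lesssim p^{-1/2}$ for $a\ge M/64$.

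Put $y_a=a^2/p$. Then (2.5) and (2.6) give

$$2\beta\le\hat b_a\le2\log p,\qquad y_a\lesssim e^{-\hat b_a}\lesssim y_a,\qquad|b^*_{a+1}-b^*_a|\le C/a.$$

Consequently $|e^{-\hat b_{a+1}}-e^{-\hat b_a}|\lesssim p^{-1/2}$ for all $a\le M-2$. This includes $a\le1$, where $\hat b_a=\infty$. By Lemma 2.2, the error $f_a=G_a(\hat b)-G_a^*$ satisfies

$$|f_a|\lesssim p^{-1/2}y_a\qquad(2\le a\le M/32).\tag{4.1}$$

For $M/32<a\le M/4+1$, Lemmas 2.2 and 4.1 give $G_a(\hat b)=G_a^*+\varepsilon$. We redefine $f_a=0$ for all $a>M/32$.

**The linearized equation.** Suppose $\|b-\hat b\|_\infty\le\beta$, and put $\tilde J_{ac}=(y_ay_c)^{-1/2}J_{ac}(b)$. By Lemma 2.1, $|\tilde J_{ac}|\lesssim e^{-\beta|a-c|/2}$, and the spectrum of $\tilde J$ lies in $[A^{-1},A]$ with $A=p^{C\delta}$. Thus

$$\tilde J^{-1}=A^{-1}\sum_{0\le j\le A^2p^\delta}(1-\tilde J/A)^j+\varepsilon.$$

Deleting the entries of $\tilde J$ with $|a-c|>R$ changes this sum by $\varepsilon$. So $(\tilde J^{-1})_{ac}=\varepsilon$ when $|a-c|>R':=A^2p^\delta R$. Here $R'\lesssim1$, and all entries of $\tilde J^{-1}$ have modulus at most $A$. By (4.1),

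$$|(J^{-1}f)_a|\lesssim p^{-1/2}\sum_{c\geq2,\ |c-a|\le R'}\frac ca+\varepsilon\lesssim p^{-1/2},\qquad(J^{-1}f)_a=\varepsilon\quad(a\ge M/16).\tag{4.2}$$

**The correction.** Solve $db/ds=J(b)^{-1}f$ with $b(0)=\hat b$. For small $\delta$, the bound (4.2) is $o(\beta)$. Hence the solution exists for $0\le s\le1$ and stays in $\|b-\hat b\|_\infty<\beta$. Along it, $G_a(b(s))=G_a(\hat b)-sf_a$.

So $b(1)$ solves the required equations up to $\varepsilon$, and $b_a(1)=b_a^0+\varepsilon$ for $a\ge M/16$. Reset these entries to $b_a^0$, which changes each $G_a$ by $\varepsilon$. Finally, take the sequence $U$ that has these second differences and agrees with $U^0$ at $M-1$ and $M$. ∎

Let $Z$ be the basis associated with this $U$. Proposition 3.4 gives

$$\mathsf M(Z)=\frac pq\operatorname{Id}+\varepsilon.\tag{4.3}$$

It remains to bound the Hessian of the balancing problem from below by some power of $p$. Fix a smooth metric $\omega_X$ on $X$, and let $\varrho$ be the distance to $D$. Put $T=U_1-U_2$, so that $2\tau\le T\le3M\log p+2\tau\le p$. Set

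$$r=e^{-T/2},\qquad\tilde\omega=(\varrho+r)^{-2}\omega_X.$$

**Lemma 4.3.** *We have $p^{-C}\tilde\omega\le\omega_Z\le p^C\tilde\omega$ on $X$.*

*Proof.* On $X_{2\tau}$ this follows from (3.4) and Lemma 3.1. On $\{t\ge2\tau\}$, Lemma 3.1 gives $\tilde\omega\asymp\min(1,e^{T-t})\,dt\,d\vartheta$. By (3.5), it suffices to estimate $v=\sum_{j<j'}(j'-j)^2\pi_j\pi_{j'}$.

If $2\tau\le t\le T$, a largest $\pi_a$ occurs at an index $1<a<M$. Then

$$M^2\ge v\ge\pi_{a-1}\pi_{a+1}=e^{-b_a}\pi_a^2\ge p^{-3}M^{-2}.$$

If $t\ge T$, then $\pi_1$ is largest, and $\pi_a\le\pi_2=e^{T-t}\pi_1$ for $a\ge2$. Hence $M^{-2}e^{T-t}\le v\le M^3e^{T-t}$. ∎

For a Hermitian matrix $A$, let $\xi_A$ be the induced vector field on projective space, and let $H_A=\langle AZ,Z\rangle/|Z|^2$. We normalize lengths so that $|\xi_A|=|AZ-H_AZ|/|Z|$. Let $\xi_A^\perp$ be the part normal to the curve. The standard second variation formula [PS, S] is

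$$\frac d{ds}\Big|_{s=0}\operatorname{tr}\big(A\,\mathsf M(e^{sA}Z)\big)=Q_Z(A):=2\int_X|\xi_A^\perp|^2\omega_Z+\sum_i|\xi_A(P_i)|^2.\tag{4.4}$$

The next argument adapts that of Phong and Sturm [PS]. The terms at $D$ are what control the long necks.

**Lemma 4.4.** *Let $A,A'$ be Hermitian, with $\operatorname{tr}A=0$ and $\|A'\|_2\le1$. Then $Q_{e^{A'}Z}(A)\ge p^{-C}\|A\|_2^2$.*

*Proof.* The $P_i$ map to distinct coordinate points, so (4.3) gives

$$\int_X\frac{ZZ^*}{|Z|^2}\,\omega_Z\ge C^{-1}\operatorname{Id}.\tag{4.5}$$

We will use only (4.5) and Lemma 4.3. Both persist, with different constants, when $Z$ is replaced by $e^{A'}Z$. So we write $Z$ for the latter basis, and put $Q=Q_Z(A)$.

About any point, take a coordinate disc of $\omega_X$-radius comparable to $p^{-C}(\varrho+r)$ and rescale it to $|\zeta|<1$. By Lemma 4.3 we can arrange $p^{-C}\le\omega_Z/(i\,d\zeta\wedge d\bar\zeta)\le1$ there. Then $\log|Z|^2$ is the sum of a harmonic function and a uniformly bounded one, so we can choose a holomorphic lift with $|Z|\asymp1$. On the half disc, $|Z'|,|Z''|\le C$ and $|Z\wedge Z'|\ge p^{-C}$.

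Write $AZ=f_0Z+f_1Z'+\mathbf n$ with $\mathbf n\perp Z,Z'$. The tangential part of $\xi_A$ is the global vector field $\xi=f_1\partial_\zeta$. The mean value inequality for the holomorphic function $Z\wedge Z'\wedge AZ$ gives

$$\sup|\xi_A^\perp|\le p^C\sqrt Q.$$

Apply $\partial_{\bar\zeta}$ to the decomposition of $AZ$. Since $\langle\partial_{\bar\zeta}\mathbf n,Z\rangle=0$ and $\langle\partial_{\bar\zeta}\mathbf n,Z'\rangle=-\langle\mathbf n,Z''\rangle$, we get $|\partial_{\bar\zeta}f_1|\le p^C|\mathbf n|$. The pointwise norm of $\bar\partial\xi$ is conformally invariant. Together with the terms at $D$ in (4.4), this gives

$$\sup|\bar\partial\xi|_{\omega_X}\le p^C\sqrt Q,\qquad|\xi(P_i)|_{\omega_X}\le p^Cr\sqrt Q.$$

Since $\chi_0>0$, no nonzero holomorphic vector field vanishes on $D$. The elliptic estimate on the fixed surface $X$ therefore gives $\sup|\xi|_{\omega_X}\le p^C\sqrt Q$. The Cauchy–Pompeiu formula near $D$ improves this to

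$$|\xi|_{\omega_X}\le p^C\sqrt Q\,\big(r+\varrho(1+|\log\varrho|)\big)\le p^{C'}\sqrt Q\,(r+\varrho),$$

where we used $|\log r|\le p$. By Lemma 4.3, $\sup|\xi_A|\le p^C\sqrt Q$.

Now $|dH_A|_{\omega_Z}\le C|\xi_A|$, and $\omega_Z$ has diameter at most $p^C$. So for some real $\lambda$ we have $|(A-\lambda)Z|\le p^C\sqrt Q\,|Z|$ everywhere. Square, integrate and use (4.5). This gives $\|A\|_2^2\le\|A-\lambda\|_2^2\le p^CQ$. ∎

*Proof of Theorem 1.3.* Take $E=L^k$ or $E=L^k(D)$, so that $p=(2kl-d)/\chi_0$ or $p=(2kl+d)/\chi_0$ respectively.

The balanced bases are the critical points of the Kempf–Ness functional. This functional is geodesically convex, and its derivative along $e^{sA}Z$, for trace-free Hermitian $A$, is $\operatorname{tr}(A\,\mathsf M(e^{sA}Z))$. Let $\|A\|_2=1$. By (4.3), the derivative at $s=0$ is $\varepsilon$. By Lemma 4.4, the second derivative is at least $p^{-C}$ for $0\le s\le1$.

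Hence the functional has a minimum at a basis $Z_k=e^{A_k}Z$ with $\|A_k\|_2=\varepsilon$. This minimum is nondegenerate, so convexity gives uniqueness. By (3.4) and Lemma 3.1, on compact subsets of $X\setminus D$ and with all derivatives,

$$\frac{2\pi}k\omega_{Z_k}=\frac pk\,\omega_\kappa+\varepsilon=\omega+O(k^{-1}).$$

Finally, the scalar curvatures of $(p/k)\omega_\kappa$ and $\omega$ are $-2k/p$ and $-\chi_0/l$. Their difference has order exactly $k^{-1}$, so the rate is optimal in $C^2$. ∎

## 5. Explicit study of K-stability in higher dimension

Consider a test configuration for $(X,D,L)$ with central fiber $(X_0,D_0)$. Write the dimension and total weight of $H^0(X_0,L^k)$ as

$$h_k=a_0k^n+a_1k^{n-1}+\cdots,\qquad w_k=b_0k^{n+1}+b_1k^n+\cdots.$$

Let $\tilde a_0,\tilde b_0$ be the corresponding leading coefficients for $D_0$. Up to a positive factor, the logarithmic Futaki invariant with angle zero [D2, OS] is

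$$\operatorname{Fut}=\frac{a_1b_0-a_0b_1}{a_0^2}+\frac{a_0\tilde b_0-\tilde a_0b_0}{2a_0^2}.$$

K-semistability requires $\operatorname{Fut}\ge0$. We will exhibit two test configurations whose invariants have opposite signs, so the sign convention for weights plays no role. The underlying manifolds are projectivized unstable bundles, whose instability without a divisor is well known [RT].

*Proof of Theorem 1.4.* Let $Y\to\mathbb P^1$ be a hyperelliptic curve of genus $g$, and let $B$ be the pullback of $\mathcal O(1)$. Assume

$$g\ge11\ \text{ if }n=2,\qquad g>1+3(n-1)(n-2)\ \text{ if }n\ge3.$$

Put $\mathcal E=B\oplus B^2\oplus(B^3)^{\oplus(n-2)}$. Let $X$ be the bundle of one-dimensional quotients of $\mathcal E$, with the ample line bundle $L=\mathcal O(1)$.

Choose sections $s_1$ of $B$ and $s_2$ of $B^2$ with no common zero. The section $s=(s_1,s_2,0,\dots,0)$ of $\mathcal E$ has cokernel $(B^3)^{\oplus(n-1)}$. So it defines a smooth divisor $D\in|L|$ with

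$$(D,L|_D)\cong\big(Y\times\mathbb P^{n-2},\,B^3\boxtimes\mathcal O(1)\big).$$

This carries a product cscK metric. Also $\sigma<0$, because $K_D\cdot L^{n-2}=2g-2-6(n-1)(n-2)>0$. Thus the hypotheses of Conjecture 1.1 hold.

The summands of $\mathcal E$ have degrees $(e_1,\dots,e_n)=(2,4,6,\dots,6)$, with mean $\bar e=6(n-1)/n$. Let $\mathbb C^*$ act with weight one on the $j$-th summand and weight zero on the others. This gives a test configuration with $X_0=X$. The divisor $D_0$ is cut out by a homogeneous component of $s$, of some weight $u\in\{0,1\}$.

For large $k$, the space $H^0(D_0,L^k)$ has dimension $h_k-h_{k-1}$ and weight $w_k-w_{k-1}-uh_{k-1}$. Hence $\tilde a_0=na_0$ and $\tilde b_0=(n+1)b_0-ua_0$. Writing $w_k/(kh_k)=F_0+F_1k^{-1}+\cdots$, we obtain

$$\operatorname{Fut}=\Theta-\frac u2,\qquad\Theta=\frac{F_0}2-F_1.$$

The inverse action has invariant $-\Theta+u'/2$, for some $u'\in\{0,1\}$.

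For large $k$, $H^0(X,L^k)$ is a sum of spaces of dimension $\sum m_ie_i+1-g$ and weight $m_j$. They are indexed by $m\in\mathbb Z_{\ge0}^n$ with $\sum m_i=k$. For the uniform distribution on these $m$,

$$\mathbb Em_j=\frac kn,\qquad\operatorname{Cov}(m_i,m_j)=\Big(\delta_{ij}-\frac1n\Big)\frac{k(k+n)}{n(n+1)}.$$

Therefore

$$\frac{w_k}{kh_k}=\frac1n+\frac{(e_j-\bar e)(k+n)}{n(n+1)(k\bar e+1-g)}.$$

If $n=2$, take $j=1$. Then $\Theta=\frac13+\frac{g-1}{54}>\frac12$, so the two invariants have opposite signs.

If $n\ge3$, take $j=n$. The action fixes $s$, so $u=u'=0$, and

$$\Theta=\frac{3(n-1)(n-2)-(g-1)}{6(n-1)^2(n+1)}\ne0.$$

Again the two invariants have opposite signs. ∎

*Remark.* For $n\ge3$, the invariant $\Theta$ vanishes exactly when $\sigma=0$, in agreement with the semistability theorem of [S].
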